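\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathscr G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Head and tail speeds by subadditivity]{Head and tail speeds of forced mean curvature flow by subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

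\begin{document}

\begin{abstract}
For the motion law $V=-\kappa+g(x)$ with positive, Lipschitz and periodic $g$, Gao and Kim introduced a head speed and a tail speed in each direction. We derive the existence, ordering and semicontinuity of these speeds, and the large-scale description of the front, from one subadditivity inequality. This falls short of their main theorem in one respect: we do not prove continuity in every direction for every $g$, and we point out a gap in their argument for it. We do prove that statement when $g$ depends on at most two coordinates. In any laminar medium we show that both speeds are locally Lipschitz at directions not orthogonal to the fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq2$, and let $\Gamma_\e(t)$ be the boundary of a region of $\RR^n$ that advances with outward normal velocity
\[
V=-\e\kappa+g(x/\e),
\]
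where the mean curvature $\kappa$ is positive for balls. Since singularities may form, we represent the front as $\Gamma_\e(t)=\{u^\e(\cdot,t)=0\}$, with $u^\e$ the viscosity solution of
\begin{equation}\label{eq}
u^\e_t=\e\tr\big(D^2u^\e\,\Pi_{\widehat{Du^\e}}\big)+g(x/\e)|Du^\e|
\quad\text{in }\RR^n\times(0,\infty).
\end{equation}
Here $\widehat p=p/|p|$ and $\Pi_e=I-e\otimes e$. Throughout, for positive constants $m_0,M_0,L_0$,
\begin{equation}\label{H}
g\text{ is $\ZZ^n$-periodic},\qquad m_0\leq g\leq M_0,\qquad |g(x)-g(y)|\leq L_0|x-y|.\tag{H}
\end{equation}
The behavior as $\e\to0$ is recorded by the half-relaxed limits
\[
u^\star(x,t)=\limsup_{(\e,y,\tau)\to(0,x,t)}u^\e(y,\tau),\qquad
u_\star(x,t)=\liminf_{(\e,y,\tau)\to(0,x,t)}u^\e(y,\tau).
\]

Lions and Souganidis \cite{LS} proved that these limits agree when $(n-1)|Dg|$ stays strictly below $g^2$. Caffarelli and Monneau \cite{CM} removed this restriction for $n=2$, and showed by a laminar example that homogenization can fail for $n\geq3$. In laminar media, Cesaroni and Novaga \cite{CN} constructed generalized travelling waves of maximal speed. Gao and Kim \cite{GK} then treated general media by following the foremost and the rearmost parts of the front separately. Our aim is a short route to their main result, \cite[Theorem 1.1]{GK}.

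\begin{theorem}[Propositions \ref{speeds}, \ref{slab}]\label{main1}
Under \eqref{H}, there are functions $\overline s,\underline s:\Sph\to[m_0,M_0]$ for which the following hold.
\begin{enumerate}
\item[(a)] $\overline s\geq\underline s$, $\overline s$ is upper semicontinuous, and $\underline s$ is lower semicontinuous. Both are continuous at every direction where they agree, and at every point of a dense $G_\delta$ set.
\item[(b)] If $u^\e(x,0)=-(x-x_0)\cdot\nu$ with $\nu\in\Sph$ and $x_0\in\RR^n$, then
\begin{gather*}
\lim_{t\to\infty}\frac1t\sup_{x\in\Gamma_1(t)}x\cdot\nu=\overline s(\nu),\qquad
\lim_{t\to\infty}\frac1t\inf_{x\in\Gamma_1(t)}x\cdot\nu=\underline s(\nu),\\
u^\star=-(x-x_0)\cdot\nu+\overline s(\nu)t,\qquad
u_\star=-(x-x_0)\cdot\nu+\underline s(\nu)t.
\end{gather*}
As $\e\to0$, $\Gamma_\e(t)$ converges in Hausdorff distance to the slab
\[
\{x:\underline s(\nu)t\leq(x-x_0)\cdot\nu\leq\overline s(\nu)t\}.
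\]
Hence there is no homogenization if $\overline s(\nu)>\underline s(\nu)$.
\end{enumerate}
\end{theorem}

The limits in $\e$ are written in \cite[Theorem 1.1]{GK} as plain $\limsup$ and $\liminf$. Remark \ref{pointwise} shows that the pointwise reading is true at generic points, but can fail at others.

\medskip

\emph{Theorem \ref{main1} is weaker than the theorem stated in \cite{GK}.} That theorem also asserts that both speeds are continuous on all of $\Sph$, so that $\{\overline s>\underline s\}$ is open. We have neither a proof of this in general nor a counterexample. The passage from semicontinuity to continuity in the arXiv version of \cite{GK} has a gap, which we describe in the Appendix. What we can prove is the following.

\begin{theorem}[Corollaries \ref{generic}, \ref{twovar}, Proposition \ref{lip}]\label{main2}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] For all but countably many constants $a>-m_0$, both speeds of the forcing $g+a$ are continuous at almost every direction and at every rational direction.
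\item[(b)] If $g$ is independent of $x_n$, both speeds are locally Lipschitz on $\{\nu_n\neq0\}$.
\item[(c)] If $g$ depends on at most two coordinates, both speeds are continuous on $\Sph$.
\end{enumerate}
\end{theorem}

Part (c) covers all laminar media in $\RR^3$, including the example of \cite{CM}. For those media we obtain the whole theorem of Gao and Kim. Their inequalities for general initial data need no continuity.

\begin{theorem}[Proposition \ref{blowup}, Corollary \ref{homog}]\label{main3}
Let $u^\e(\cdot,0)=u_0$ be uniformly continuous. Then, in the viscosity sense,
\[
u^\star_t\leq\overline s(-\widehat{Du^\star})|Du^\star|,\qquad
(u_\star)_t\geq\underline s(-\widehat{Du_\star})|Du_\star|,
\]
where the right sides are $0$ at zero gradient. If $\overline s\equiv\underline s=s$, then $u^\e$ converges locally uniformly to the solution of $u_t=s(-\widehat{Du})|Du|$ with data $u_0$.
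\end{theorem}

\medskip
{\bf Main challenges and ingredients}
\medskip

Since the cell problem may have no solution, the speeds are defined in \cite{GK} through obstacle problems in cylinders. Relating these to the flow requires a local comparison principle, inf-convolutions of variable radius, discrepancy estimates, and a separate treatment of rational directions. We use none of these. A solution with linear data is that linear function plus a periodic one, whatever the direction. The maximum of the periodic part is subadditive in time and its minimum is superadditive. The whole proof of Theorem \ref{main1} consists of Lemma \ref{basic} and Propositions \ref{speeds} and \ref{slab}.

This mechanism is known. It defines the upper and lower cycle times of an order preserving map that commutes with constants; see Gaubert and Gunawardena \cite{GG}. Giga, Mitake, Ohtsuka and Tran \cite{GMOT} used it for level set equations with a source. The proof of Theorem \ref{main3} is a blow-up variant of the perturbed test function method of Evans \cite{E}.

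Continuity is harder, because no gradient bound holds uniformly in time. For Theorem \ref{main2}(a) we pay for a change of direction by a small increase of the forcing. Fischer and Ingmanns \cite[Section 7]{FI} use such an increase in place of gradient bounds in random media, and they also discard exceptional constants by monotonicity. For Theorem \ref{main2}(b) we integrate the difference of two graph equations against an exponential weight. Exponential weights appear in this setting in \cite{CN}. Ours depends on the difference of the two graphs, which allows their slopes to differ.

\medskip
{\bf Outline of the paper}
\medskip

Section \ref{s2} lists the standard results that we quote and proves the subadditivity inequality. The speeds are constructed in Section \ref{s3}. Section \ref{s4} proves Theorem \ref{main3}, and Section \ref{s5} completes Theorem \ref{main1}. Laminar media are the subject of Section \ref{s6}. The Appendix concerns the statement that we leave unproved.

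\section{Planar solutions}\label{s2}

\subsection{Setup}
Viscosity solutions are understood as in \cite{CIL}, with the semicontinuous envelopes of the operator. Thus, where a test function has zero gradient, the required inequality holds with $\Pi_e$ for some unit vector $e$. We quote the following facts; see \cite{GGIS,CM} for (i) and \cite{CIL} for (ii).

\begin{proposition}\label{standard}
Let $g$ be bounded and Lipschitz, and let $u_0$ be uniformly continuous.
\begin{enumerate}
\item[(i)] Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution of \eqref{eq} on $\RR^n\times[0,T)$. If $|u|+|v|\leq C(1+|x|)$ and $u(\cdot,0)\leq u_0\leq v(\cdot,0)$, then $u\leq v$. The same comparison holds for $u_t=H(Du)$ with $H$ continuous. Equation \eqref{eq} has a continuous solution of this growth with data $u_0$.
\item[(ii)] The maximum of two subsolutions is a subsolution. The upper half-relaxed limit of a locally bounded sequence of subsolutions, with $\e$ fixed and uniformly convergent forcings, is a subsolution for the limit forcing. The symmetric statements hold for supersolutions.
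\end{enumerate}
\end{proposition}

\begin{definition}
For $\nu\in\Sph$, let $u_\nu$ solve \eqref{eq} with $\e=1$ and $u_\nu(x,0)=-x\cdot\nu$. Set
\[
w_\nu=u_\nu+x\cdot\nu,\qquad
\overline h(\nu,t)=\sup_xw_\nu(x,t),\qquad
\underline h(\nu,t)=\inf_xw_\nu(x,t).
\]
A superscript $a>-m_0$, as in $w^a_\nu$, means that $g$ is replaced by $g+a$.
\end{definition}

\subsection{Properties}

\begin{lemma}\label{basic}
The function $w_\nu$ is $\ZZ^n$-periodic in $x$, satisfies $m_0t\leq w_\nu\leq M_0t$, and
\begin{equation}\label{subadd}
\underline h(\nu,t)\leq w_\nu(x,t+\tau)-w_\nu(x,\tau)\leq\overline h(\nu,t)
\qquad(t,\tau\geq0).
\end{equation}
Moreover, $w_\nu^a$ is nondecreasing in $a$, and it depends continuously on $(a,\nu)$ in the supremum norm of $\RR^n\times[0,T]$.
\end{lemma}

\begin{proof}
For $z\in\ZZ^n$, the solutions $u_\nu(x+z,t)+z\cdot\nu$ and $u_\nu(x,t)$ have the same data, so they agree. The functions $-x\cdot\nu+m_0t$ and $-x\cdot\nu+M_0t$ are a subsolution and a supersolution, which gives the bounds. By definition,
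\[
u_\nu(\cdot,0)+\underline h(\nu,t)\leq u_\nu(\cdot,t)\leq u_\nu(\cdot,0)+\overline h(\nu,t).
\]
Evolving these three functions for time $\tau$ gives \eqref{subadd}. Monotonicity in $a$ follows from comparison.

If $(a_k,\nu_k)\to(a,\nu)$, the half-relaxed limits of $u^{a_k}_{\nu_k}$ are a subsolution and a supersolution for $g+a$. By the bounds just proved, both have data $-x\cdot\nu$, so both equal $u_\nu^a$. Thus $w^{a_k}_{\nu_k}\to w^a_\nu$ locally uniformly, and periodicity makes the convergence uniform in $x$.
\end{proof}

\section{Head and tail speeds}\label{s3}

\subsection{Existence, ordering and semicontinuity}

\begin{definition}
The head and tail speeds in the direction $\nu$ are
\[
\overline s(\nu)=\inf_{T>0}\frac{\overline h(\nu,T)}T,\qquad
\underline s(\nu)=\sup_{T>0}\frac{\underline h(\nu,T)}T.
\]
\end{definition}

\begin{proposition}\label{speeds}
As $\e\to0$, locally uniformly in $t\geq0$,
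\begin{equation}\label{limit}
\e\overline h(\nu,t/\e)\to\overline s(\nu)t,\qquad
\e\underline h(\nu,t/\e)\to\underline s(\nu)t.
\end{equation}
Both speeds lie in $[m_0,M_0]$, and Theorem \ref{main1}(a) holds.
\end{proposition}

\begin{proof}
By \eqref{subadd}, $w_\nu$ increases in time, and its increment over a time $T$ lies between $\underline h(\nu,T)$ and $\overline h(\nu,T)$. Therefore
\begin{equation}\label{fekete}
\overline s(\nu)t\leq\overline h(\nu,t)\leq\Big(\frac tT+1\Big)\overline h(\nu,T),\qquad
\Big(\frac tT-1\Big)\underline h(\nu,T)\leq\underline h(\nu,t)\leq\underline s(\nu)t.
\end{equation}
Replace $t$ by $t/\e$, multiply by $\e$, let $\e\to0$ and optimize in $T$. This proves \eqref{limit}, and hence $m_0\leq\underline s\leq\overline s\leq M_0$.

By Lemma \ref{basic}, $\overline s$ is an infimum and $\underline s$ a supremum of continuous functions of $\nu$. This gives the semicontinuity, and Baire's theorem gives continuity at the points of a dense $G_\delta$ set. Finally,
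\[
\underline s(\nu)\leq\liminf_{\mu\to\nu}\underline s(\mu)\leq\limsup_{\mu\to\nu}\overline s(\mu)\leq\overline s(\nu),
\]
so both speeds are continuous at $\nu$ if they agree there.
\end{proof}

\subsection{Continuity up to a change of forcing}
This subsection is used only for Theorem \ref{main2}(a).

\begin{proposition}\label{tilt}
For $b>0$ and distinct $\nu,\mu\in\Sph$,
\[
w_\nu(x,t)\leq w^b_\mu(x,t)+\frac b{L_0}+\Big(M_0+\frac{24L_0}b\Big)|\nu-\mu|\,t.
\]
\end{proposition}

\begin{proof}
Put $\delta=|\nu-\mu|$, $r=b/L_0$ and $K=(M_0+24/r)\delta$. For $|z|<r$, let $\psi(z)=-\delta r\log(1-|z|^2/r^2)$. Differentiation gives
\begin{equation}\label{hess}
\|D^2\psi\|\leq\frac\delta r\Big(2+\frac{|D\psi|}\delta+\frac{|D\psi|^2}{\delta^2}\Big).
\end{equation}
Fix $T,\eta>0$. For $|x-y|<r$ and $0\leq t<T$, consider
\[
\Phi=u_\nu(x,t)-u_\mu^b(y,t)-(\mu-\nu)\cdot x-\psi(x-y)-Kt-\frac\eta{T-t}.
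\]
Its first three terms add up to $w_\nu(x,t)-w^b_\mu(y,t)-\mu\cdot(x-y)$. Hence $\Phi$ attains its maximum, by periodicity, and $\Phi\leq r$ at $t=0$. It suffices to show that the maximum occurs at $t=0$, for we can then take $x=y$ and let $\eta\to0$.

Suppose that it occurs at $(x,y,t)$ with $t>0$. Set
\[
p=D\psi(x-y),\qquad N=\max\{1,|p|/\delta\},\qquad\Lambda=4\delta N^2/r.
\]
Then $\|D^2\psi(x-y)\|\leq\Lambda$ by \eqref{hess}. The parabolic theorem on sums \cite[Theorem 8.3]{CIL}, with parameter $1/\Lambda$, provides symmetric matrices $X,Y$ with
\begin{equation}\label{XY}
X\xi\cdot\xi-Y\zeta\cdot\zeta\leq3\Lambda|\xi-\zeta|^2\qquad(\xi,\zeta\in\RR^n),
\end{equation}
for which the difference of the two viscosity inequalities gives
\begin{equation}\label{visc}
K<\tr(X\Pi_e)-\tr(Y\Pi_f)+g(x)|p+\mu-\nu|-(g(y)+b)|p|.
\end{equation}
Here $e$ and $f$ are unit vectors, pointing along $p+\mu-\nu$ and $p$ when these are nonzero.

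The angle $\theta$ between $e$ and $f$ satisfies $\sin\theta\leq1/N$. This is trivial if $|p|\leq\delta$, and otherwise holds because $p$ is within $\delta$ of the line $\RR e$. Applying \eqref{XY} to corresponding columns of $\Pi_e$ and $\Pi_f$ and summing, we get
\[
\tr(X\Pi_e)-\tr(Y\Pi_f)\leq3\Lambda\tr\big((\Pi_e-\Pi_f)^2\big)=6\Lambda\sin^2\theta\leq24\delta/r.
\]
Since $g(x)\leq g(y)+b$, the last two terms of \eqref{visc} add up to at most $M_0\delta$. Thus $K<K$, a contradiction.
\end{proof}

\begin{corollary}\label{generic}
Let $\sigma$ be a finite Borel measure on $\Sph$. For all but countably many $a>-m_0$, the functions $\overline s^a$ and $\underline s^a$ are continuous at $\sigma$-almost every direction.
\end{corollary}

\begin{proof}
Let $s$ be either speed, and let $0<b<a+m_0$. Proposition \ref{tilt}, applied to the forcings $g+a-b$ and $g+a$, gives
\[
s^{a-b}(\nu)\leq\liminf_{\mu\to\nu}s^a(\mu)\leq\limsup_{\mu\to\nu}s^a(\mu)\leq s^{a+b}(\nu).
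\]
The monotone function $a\mapsto\int s^a\,d\sigma$ is continuous outside a countable set. At each of its continuity points, $s^{a+b}-s^{a-b}$ decreases to $0$ $\sigma$-almost everywhere as $b\downarrow0$.
\end{proof}

Theorem \ref{main2}(a) follows on taking for $\sigma$ the surface measure plus summable positive masses at the rational directions.

\section{Homogenization}\label{s4}

Let $u^\e(\cdot,0)=u_0$ be uniformly continuous, let $\e\leq1$, and put $\rho(z)=\sqrt{1+|z|^2}-1$. Given $\eta>0$, choose $K_\eta$ with $|u_0(x)-u_0(y)|\leq\eta+K_\eta\rho(x-y)$. Comparison with the barriers
\[
u_0(y)\pm\big(\eta+K_\eta\rho(x-y)+K_\eta(n+M_0)t\big)
\]
gives $|u^\e(y,t)-u_0(y)|\leq\eta+K_\eta(n+M_0)t$. Hence $u^\star$ and $u_\star$ have at most linear growth and equal $u_0$ at $t=0$.

\begin{proposition}\label{blowup}
The two viscosity inequalities in Theorem \ref{main3} hold.
\end{proposition}

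\begin{proof}
Let $\phi$ be smooth, and let $u^\star-\phi$ have a strict local maximum at $(x_0,t_0)$, with $t_0>0$. At this point write $\phi_t=\beta$ and $D\phi=p=-|p|\nu$, where $\nu\in\Sph$ is arbitrary if $p=0$. There are $\e_k\to0$ and points $(x_k,t_k)\to(x_0,t_0)$ that maximize $u^{\e_k}-\phi$ in a fixed neighborhood. Along a subsequence, $x_k=\e_k(z_k+y_k)$ with $z_k\in\ZZ^n$ and $y_k\to\bar y$.

Fix $T>0$. For large $k$, the function
\[
v_k(y,\tau)=\frac{u^{\e_k}\big(\e_k(z_k+y),\,t_k+\e_k(\tau-T)\big)-u^{\e_k}(x_k,t_k)}{\e_k}+p\cdot\bar y+\beta T
\]
solves \eqref{eq} with $\e=1$ for $\tau\geq0$. By maximality, $v_k\leq p\cdot y+\beta\tau+o(1)$ locally uniformly. Let $v$ be the upper half-relaxed limit of $\max\{v_k,p\cdot y\}$. It is a subsolution with $p\cdot y\leq v\leq p\cdot y+|\beta|\tau$. Since $|p|u_\nu$ is the solution with data $p\cdot y$, we have $v\leq|p|u_\nu$. Now $v_k(y_k,T)=p\cdot\bar y+\beta T$, so
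\[
\beta T\leq|p|\,w_\nu(\bar y,T)\leq|p|\,\overline h(\nu,T).
\]
As $T$ is arbitrary, $\beta\leq|p|\overline s(\nu)$.

At a strict local minimum of $u_\star-\phi$, use the lower half-relaxed limit of $\min\{v_k,\,p\cdot y+M_0|p|\tau\}$. The same steps give $\beta T\geq|p|\underline h(\nu,T)$.
\end{proof}

\begin{corollary}\label{homog}
If $\overline s\equiv\underline s=s$, then $u^\e$ converges locally uniformly to the solution of $u_t=s(-\widehat{Du})|Du|$ with data $u_0$.
\end{corollary}

\begin{proof}
By Proposition \ref{speeds}, $s$ is continuous. Proposition \ref{standard}(i) then gives $u^\star\leq u_\star$.
\end{proof}

\section{Nonhomogenization}\label{s5}

\begin{proposition}\label{slab}
Let $u^\e(x,0)=-(x-x_0)\cdot\nu$. Then $\Gamma_\e(t)$ is contained in
\[
S_\e(t)=\{x:\e\underline h(\nu,t/\e)\leq(x-x_0)\cdot\nu\leq\e\overline h(\nu,t/\e)\},
\]
and every point of $S_\e(t)$ is within $2\e\sqrt n$ of $\Gamma_\e(t)$. Moreover, Theorem \ref{main1}(b) holds.
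\end{proposition}

\begin{proof}
By uniqueness,
\[
u^\e(x,t)=-(x-x_0)\cdot\nu+\e w_\nu(x/\e,t/\e).
\]
The last term has minimum $\e\underline h(\nu,t/\e)$ and maximum $\e\overline h(\nu,t/\e)$, so $\Gamma_\e(t)\subset S_\e(t)$. By periodicity, it attains both values in every closed ball of radius $r=\e\sqrt n$. Together with \eqref{limit}, this proves the formulas for $u^\star$ and $u_\star$.

Let $z\in S_\e(t)$. Choose a maximum point $x^+$ of that term in $\overline B_r(z-r\nu)$ and a minimum point $x^-$ in $\overline B_r(z+r\nu)$. Since $x^+\cdot\nu\leq z\cdot\nu\leq x^-\cdot\nu$, we have $u^\e(x^+,t)\geq0\geq u^\e(x^-,t)$. So $\Gamma_\e(t)$ meets the segment $[x^+,x^-]\subset\overline B_{2r}(z)$.

The remaining claims follow from \eqref{limit}, first with $\e=1$ and $t\to\infty$, and then with $t$ fixed and $\e\to0$.
\end{proof}

\begin{remark}\label{pointwise}
For fixed $t$ and $j\geq1$, consider the points $x$ such that $u^\e(x,t)>u^\star(x,t)-1/j$ for some $\e<1/j$. By the proof above they form an open dense set, and likewise for $u_\star$. Also, $u^\e$ is $M_0$-Lipschitz in $t$ by \eqref{subadd}. Intersecting over $j$ and rational $t$, we see that the pointwise upper and lower limits equal $u^\star$ and $u_\star$ for all $t$ and all $x$ in a dense $G_\delta$ set.

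This cannot be extended to every $x$. Following \cite{GG}, we claim that some point $y$ satisfies $w_\nu(y,j)\geq\overline s(\nu)j$ for all integers $j\geq1$. Otherwise, compactness gives $N$ and $c<\overline s(\nu)$ with
\[
\min_{1\leq j\leq N}\big(u_\nu(\cdot,j)-cj\big)\leq u_\nu(\cdot,0).
\]
Put $v=\min_{0\leq j<N}(u_\nu(\cdot,j)-cj)$. By comparison, the solution with data $v$ is at most $v+c$ at time $1$, and hence at most $v+cj$ at every integer time $j$. Since $v+x\cdot\nu$ is bounded, $\overline s(\nu)\leq c$, a contradiction. Now translate $g$ so that $y=0$. Then $u^\e(0,t)\to u^\star(0,t)$, so the pointwise lower limit differs from $u_\star(0,t)$ whenever $\overline s(\nu)>\underline s(\nu)$ and $t>0$.
\end{remark}

\section{Laminar forcing term}\label{s6}

Write $x=(y,x_n)$ and suppose that $g=g(y)$, a function on $\TT=\RR^{n-1}/\ZZ^{n-1}$. By reflection in $x_n$, it suffices to prove Theorem \ref{main2}(b) for $\nu_n>0$. For $P\in\RR^{n-1}$, set
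\[
\nu=\frac{(-P,1)}{\sqrt{1+|P|^2}},\qquad
\overline c(P)=\frac{\overline s(\nu)}{\nu_n},\qquad
\underline c(P)=\frac{\underline s(\nu)}{\nu_n}.
\]
By uniqueness, $w_\nu$ is independent of $x_n$. For $c>0$ and $\phi\in C^2(\TT)$, define
\[
\G_{P,c}[\phi]=\DIV\Big(\frac{P+D\phi}W\Big)+g-\frac cW,\qquad W=\sqrt{1+|P+D\phi|^2}.
\]
For the function $P\cdot y+\phi(y)+ct-x_n$, the right side of \eqref{eq} with $\e=1$ minus the left side equals $W\G_{P,c}[\phi]$.

\subsection{Travelling wave sub and supersolutions}

\begin{lemma}\label{cap}
For every $\lambda>0$ there is $\phi_\lambda\in C^2(\TT)$ with
\[
\G_{P,c}[\phi_\lambda]=\lambda\phi_\lambda,\qquad
|\lambda\phi_\lambda|\leq M_0+c,\qquad|\lambda D\phi_\lambda|\leq L_0.
\]
\end{lemma}

\begin{proof}
Let $\phi$ solve the equation with $g$ replaced by $\tau g$, where $0\leq\tau\leq1$. Evaluation at the extrema of $\phi$ gives the first bound. At a maximum of $\phi(\cdot+z)-\phi$, the two gradients agree and the Hessians are ordered. Hence $\lambda(\phi(\cdot+z)-\phi)\leq L_0|z|$, which is the second bound.

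For fixed $\lambda$ the equation is therefore uniformly elliptic along its solutions. The interior H\"older gradient estimate and the Schauder estimate \cite[Chapters 13 and 6]{GT} bound $\phi$ in some $C^{2,\alpha}(\TT)$, uniformly in $\tau$. The linearized operator is invertible, because its zeroth order coefficient is $-\lambda$. For $\tau=0$ there is a constant solution, so the method of continuity gives a solution for $\tau=1$.
\end{proof}

\begin{lemma}\label{waves}
\leavevmode
\begin{enumerate}
\item[(i)] If $\G_{P,c}[\phi]\geq0$ for some $\phi\in C^2(\TT)$, then $c\leq\underline c(P)$. Such a $\phi$ exists whenever $0<c<\underline c(P)$.
\item[(ii)] If $\G_{P,c}[\phi]\leq0$ for some $\phi\in C^2(\TT)$, then $c\geq\overline c(P)$. Such a $\phi$ exists whenever $c>\overline c(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\G_{P,c}[\phi]\geq0$, comparison gives $w_\nu/\nu_n\geq\phi-\max\phi+ct$, so $c\leq\underline c(P)$.

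Conversely, let $c<\underline c(P)$. By the definition of $\underline s$ and Lemma \ref{basic}, there are $T>0$ and $\eta\in(0,m_0)$ such that $f=w_\nu^{-\eta}/\nu_n$ satisfies $f(\cdot,T)>cT$. The maximum of $f-ct-\phi_\lambda$ over $\TT\times[0,T]$ is then attained at some $(y_0,t_0)$ with $t_0>0$. The subsolution inequality for the forcing $g-\eta$, which as usual remains valid if $t_0=T$, gives $\G_{P,c}[\phi_\lambda](y_0)\geq\eta$. By maximality,
\[
\phi_\lambda\geq\phi_\lambda(y_0)-\osc f(\cdot,t_0)\geq\frac\eta\lambda-\frac{M_0T}{\nu_n}.
\]
Thus $\G_{P,c}[\phi_\lambda]=\lambda\phi_\lambda\geq0$ for small $\lambda$. For (ii), use the forcing $g+\eta$ and a minimum point.
\end{proof}

\subsection{Lipschitz continuity of the speeds}

\begin{lemma}\label{integral}
Let $\delta=|P_1-P_2|>0$, $0<c_2<c_1$ and $k=c_1/\delta$. For $\phi_1,\phi_2\in C^2(\TT)$, put $W_i=\sqrt{1+|P_i+D\phi_i|^2}$. Then
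\[
\int_\TT e^{k(\phi_1-\phi_2)}\Big(\G_{P_2,c_2}[\phi_2]-\G_{P_1,c_1}[\phi_1]-\frac{(1-\delta)c_1-c_2}{\min\{W_1,W_2\}}\Big)\,dy\geq0.
\]
\end{lemma}

\begin{proof}
Consider the unit vectors $N_i=(P_i+D\phi_i,1)/W_i$. Put $\theta=|N_1-N_2|$ and $W=\min\{W_1,W_2\}$. The forcing cancels in the difference of the two operators. After integration by parts, the first two terms in the bracket are replaced by
\[
J=k(N_1-N_2)\cdot(D\phi_1-D\phi_2,0)+\frac{c_1}{W_1}-\frac{c_2}{W_2}.
\]
We have $(D\phi_1-D\phi_2,0)=W_1N_1-W_2N_2-(P_1-P_2,0)$ and
\[
(N_1-N_2)\cdot(W_1N_1-W_2N_2)=\tfrac12(W_1+W_2)\theta^2\geq W\theta^2.
\]
The last components of the $N_i$ show that $|1/W_1-1/W_2|\leq\theta$, and so $c_1/W_1-c_2/W_2\geq(c_1-c_2)/W-c_1\theta$. Since $k\delta=c_1$,
\[
J\geq kW\theta^2-2c_1\theta+\frac{c_1-c_2}W
\geq-\frac{c_1^2}{kW}+\frac{c_1-c_2}W=\frac{(1-\delta)c_1-c_2}W.\qedhere
\]
\end{proof}

\begin{proposition}\label{lip}
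The functions $\log\overline c$ and $\log\underline c$ are $1$-Lipschitz on $\RR^{n-1}$.
\end{proposition}

\begin{proof}
Let $0<\delta=|P_1-P_2|<1$ and $0<c_2<(1-\delta)c_1$.

\underline{Step 1.} We show that $c_1<\underline c(P_1)$ implies $c_2\leq\underline c(P_2)$. By Lemma \ref{waves}, fix $\phi_1$ with $\G_{P_1,c_1}[\phi_1]\geq0$, and set
\[
\gamma=\frac{(1-\delta)c_1-c_2}{\max W_1}>0.
\]
Let $\phi_2=\phi_\lambda$ be given by Lemma \ref{cap} for $(P_2,c_2)$, and put $F=\lambda\phi_\lambda$. Lemma \ref{integral}, multiplied by $e^{k\gamma/\lambda}$, yields
\begin{equation}\label{laplace}
\int_\TT e^{k\phi_1}\,e^{-k(F-\gamma)/\lambda}\,(F-\gamma)\,dy\geq0.
\end{equation}
The integrand is bounded above independently of $\lambda$. Suppose that $F$ is negative somewhere. Since $F$ is $L_0$-Lipschitz, $F\leq\gamma/2$ on a ball of radius $\gamma/(2L_0)$. On this ball the integrand is at most $-\frac\gamma2e^{k\min\phi_1}e^{k\gamma/(2\lambda)}$, which contradicts \eqref{laplace} for small $\lambda$. Hence $\G_{P_2,c_2}[\phi_\lambda]=F\geq0$ for small $\lambda$, and Lemma \ref{waves} applies.

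\underline{Step 2.} We show that $c_2>\overline c(P_2)$ implies $c_1\geq\overline c(P_1)$. Fix $\phi_2$ with $\G_{P_2,c_2}[\phi_2]\leq0$, and define $\gamma$ with $W_2$ in place of $W_1$. Take $\phi_1=\phi_\lambda$ for $(P_1,c_1)$, and put $F=-\lambda\phi_\lambda$. Then \eqref{laplace} holds with $e^{-k\phi_2}$ in place of $e^{k\phi_1}$. As before, $F\geq0$ for small $\lambda$, that is, $\G_{P_1,c_1}[\phi_\lambda]\leq0$.

\underline{Step 3.} Let $c$ be $\overline c$ or $\underline c$. The two steps give
\[
c(P_2)\geq(1-|P_1-P_2|)\,c(P_1).
\]
Cutting a segment $[P,Q]$ into $j$ equal pieces and letting $j\to\infty$, we obtain $c(Q)\geq e^{-|P-Q|}c(P)$.
\end{proof}

\begin{corollary}\label{twovar}
If $g=g(x_1,x_2)$, then $\overline s$ and $\underline s$ are continuous on $\Sph$.
\end{corollary}

\begin{proof}
If $\nu_j\neq0$ for some $j\geq3$, apply Proposition \ref{lip} with $x_j$ as the last coordinate. Otherwise $u_\nu$ solves the two-dimensional problem. Here we quote the theorem of Caffarelli and Monneau \cite{CM}: for $n=2$ and under \eqref{H}, solutions of \eqref{eq} with fixed uniformly continuous data converge locally uniformly as $\e\to0$. By Theorem \ref{main1}(b), $\overline s(\nu)=\underline s(\nu)$. Theorem \ref{main1}(a) then gives continuity at $\nu$ on $\Sph$.
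\end{proof}

\section{Appendix}

\subsection{The statement left unproved}
What is missing from \cite[Theorem 1.1]{GK} is the lower semicontinuity of $\overline s$ and the upper semicontinuity of $\underline s$, for general $g$, at directions where $\overline s>\underline s$. This is a question of uniformity. The continuous functions $2^{-j}\overline h(\cdot,2^j)$ decrease to $\overline s$. By Dini's theorem and \eqref{fekete}, $\overline s$ is continuous if and only if for each $\eta>0$ there is $B$ with
\[
\overline h(\nu,t)\leq(\overline s(\nu)+\eta)t+B\qquad\text{for all }\nu\in\Sph,\ t\geq0.
\]
The tail speed has the symmetric criterion. Subadditivity supplies $B$ for each direction separately.

\subsection{The argument of Gao and Kim}
We refer to the arXiv version of \cite{GK}, which is the one we have examined. The proof of Proposition 5.21 (Continuity) supposes that $\nu_\ell\to\vartheta$ and $\overline s(\nu_\ell)\to\overline s(\vartheta)-\delta$ with $\delta>0$. It fixes $s=\overline s(\vartheta)+\sigma$ with $0<\sigma<\delta/5$. The obstacle solution in direction $\nu_\ell$ trails an obstacle of speed $s$ by at least $\frac12(s-\overline s(\nu_\ell))t-\hat B_\ell$, and the argument needs $\hat B_\ell$ to stay bounded. The reason given is that the detachment time at speed $s$ is upper semicontinuous in the direction.

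However, $\hat B_\ell$ comes, through Propositions 5.17 and 5.10, from Proposition 5.8. That proposition compares two obstacle solutions, and its constant involves the time after which \emph{both} have detached. Here the slower obstacle has speed
\[
\tfrac12\big(s+\overline s(\nu_\ell)\big)\longrightarrow\overline s(\vartheta)-\tfrac12(\delta-\sigma)<\overline s(\vartheta).
\]
At this speed there is no detachment in the direction $\vartheta$, so semicontinuity of the detachment time gives no bound on $\hat B_\ell$. We therefore do not regard continuity in the general case as established by that argument.

\begin{thebibliography}{99}

\bibitem{CM} L. A. Caffarelli and R. Monneau, \emph{Counter-example in three dimension and homogenization of geometric motions in two dimension}, Arch. Ration. Mech. Anal. \textbf{212} (2014), 503--574.

\bibitem{CN} A. Cesaroni and M. Novaga, \emph{Long-time behavior of the mean curvature flow with periodic forcing}, Comm. Partial Differential Equations \textbf{38} (2013), 780--801.

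\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{E} L. C. Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{120} (1992), 245--265.

\bibitem{FI} J. Fischer and J. Ingmanns, \emph{Quantitative homogenization of forced geometric motions through random fields of obstacles}, arXiv:2603.12179.

\bibitem{GK} H. Gao and I. Kim, \emph{Head and tail speeds of mean curvature flow with forcing}, arXiv:1809.09343.

\bibitem{GG} S. Gaubert and J. Gunawardena, \emph{The Perron--Frobenius theorem for homogeneous, monotone functions}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4931--4950.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. \textbf{40} (1991), 443--470.

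\bibitem{GMOT} Y. Giga, H. Mitake, T. Ohtsuka and H. V. Tran, \emph{Existence of asymptotic speed of solutions to birth and spread type nonlinear partial differential equations}, arXiv:1808.06312.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, \emph{Homogenization of degenerate second-order PDE in periodic and almost periodic environments and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 667--677.

\end{thebibliography}

\end{document}
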